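# Rough propagation speeds without derivative loss: a short proof by the Rudin–Shapiro recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi and Gobbino constructed a strictly hyperbolic propagation speed that lies in no space $W^{s,1}$ with $s>1/2$, and for which the wave equation is well posed in the energy space. We give a short proof of their theorem, based on one identity for $2\times2$ matrices. The proof also covers $s=1/2$, which answers their open question negatively. We then show that the exponent $1/2$ is optimal. An independent last section gives a short proof of their variational energy bound.

## 1. Introduction

Let $A$ be a nonnegative self-adjoint operator on a Hilbert space $H$, and let $c$ be a measurable function with $0<\nu_1\le c\le\nu_2$. We consider

$$u''+c(t)^2Au=0. \tag{1}$$

We call (1) *well posed in* $D(A^{1/2})\times H$ on $[0,T]$ if all data in this space give a unique solution in $C([0,T];D(A^{1/2}))\cap C^1([0,T];H)$, depending continuously on the data. The spectral theorem reduces (1) to the scalar equations

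$$u''+\lambda^2c(t)^2u=0,\qquad \lambda\ge0, \tag{2}$$

with energy $E=u'^2+\lambda^2u^2$. It suffices to consider real solutions of (2).

### Previous results

Well-posedness is classical when $c$ has bounded variation. Colombini, De Giorgi and Spagnolo [3] showed that it can fail for Hölder continuous $c$. Tarama [11] proved it under an integral Zygmund condition. Ghisi and Gobbino [6] unified such criteria in a variational condition, which implies $c\in W^{s,1}$ for all $s<1$. They then went far beyond that regime.

**Theorem** ([6, Theorem 7.1]). *There is a $C^\infty$ function $c:(0,\infty)\to[1/2,3/2]$ such that $c\notin W^{s,1}((0,T))$ for all $T>0$ and $s>1/2$, while (1) is well posed in $D(A^{1/2})\times H$ for every $H$ and $A$.*

The only proof I know is the one in [6]. It takes $c=1+g\sin\Phi$ with $\Phi'=e^{2/t}$, passes to polar coordinates, and estimates four oscillatory integrals, using a frequency-dependent splitting around the resonance. The required non-resonance conditions are verified in a ten-step lemma, and the irregularity of $c$ comes from an asymptotic analysis of $\Phi$. Section 8 of [6] asks whether $W^{1/2,1}$ regularity is necessary for well-posedness.

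### What is new

Our main result contains the theorem above and adds the endpoint $s=1/2$.

**Theorem 1.** *There is a $C^\infty$ function $c:(0,\infty)\to[1/2,3/2]$ with the following properties.*

**(a)** *$c\notin W^{s,1}((0,T))$ for all $T>0$ and all $s\ge1/2$.*

**(b)** *For every $\lambda\ge0$, every solution of (2) satisfies $E(t)\le3E(0)$ for all $t\ge0$. Consequently (1) is well posed in $D(A^{1/2})\times H$ for every $H$, $A$ and $T$.*

Section 2 contains the whole proof. It treats all frequencies at once, and it needs no oscillatory integrals, resonance analysis or asymptotics.

The idea is to choose the signs of $N$ small steps in $\log c$ by the recursion of Golay, Shapiro and Rudin [7, 10]. Steps of size $\delta$ then change the logarithm of the energy by $O(\delta\sqrt N)$, rather than $O(\delta N)$. The classical Rudin–Shapiro bound comes from the parallelogram law, and we use an exact analogue of that law for transfer matrices. Transfer matrices of Rudin–Shapiro media have been studied before, in connection with localization [4]. Placing blocks on intervals that shrink to a point is a device familiar from [3].

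Two complements follow. Neither is used in the proof of Theorem 1. The first shows that the range of $s$ in (a) cannot be enlarged.

**Theorem 2.** *If (1) is well posed in $D(A^{1/2})\times H$ on $[0,T]$ for every $H$ and $A$, then*

$$\int_0^{T-h}|c(t+h)-c(t)|^2\,dt\le Ch\qquad(0<h<T).$$

*In particular, $c\in W^{s,1}((0,T))$ for every $s\in(0,1/2)$.*

The second is the other principal result of [6] on equation (1), the variational bound.

**Theorem 3.** *For each integer $k\ge1$ there is $C=C(k,\nu_1,\nu_2)$ such that, for all $\lambda>0$, all $\gamma\in C^k([0,T])$ and all solutions of (2),*

$$\max_{[0,T]}E\le E(0)\exp\left[C\left(1+\lambda^{1-k}\int_0^T|\gamma^{(k)}|+\lambda\int_0^T\Big|\gamma-\frac1c\Big|\right)\right].$$

This contains [6, Theorem 6.1 and Corollary 6.2]. There $\gamma$ is subject to pointwise constraints, which are removed for $k\le2$. Here no constraint is needed for any $k$.

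## 2. Proof of Theorem 1

### 2.1. Transfer matrices

Suppose $c$ is smooth. Introduce the travel time $x=\int_0^tc$, and put

$$q=\frac{d}{dx}\log c,\qquad V=\big(\lambda c^{1/2}u,\ c^{-1/2}u_t\big).$$

Then (2) gives

$$\frac{dV}{dx}=\begin{pmatrix}q/2&\lambda\\-\lambda&-q/2\end{pmatrix}V. \tag{3}$$

We shall construct $q$ and recover $c$ from it.

A *piece* is a real, piecewise continuous function on a compact interval, considered up to translation. We write $(P,Q)$ for the piece $P$ followed by the piece $Q$.

Fix $\lambda\ge0$. Let $M(P)$ be the matrix that carries solutions of (3), with $q=P$, from the left endpoint to the right endpoint. Using the Euclidean operator norm, set

$$d(P)=\log\|M(P)\|^2 .$$

We have $M(P,Q)=M(Q)M(P)$ and $(|V|^2)'=q\,(V_1^2-V_2^2)$. Also, conjugating the matrix in (3) by the rotation $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ changes $q$ into $-q$, so $M(-P)=J^{-1}M(P)J$. These three facts give

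$$d(P,Q)\le d(P)+d(Q),\qquad d(P)\le\int|P|,\qquad d(-P)=d(P). \tag{4}$$

**Lemma 4.** *For any two pieces,*

$$\cosh d(P,Q)+\cosh d(P,-Q)=2\cosh d(P)\,\cosh d(Q).$$

*Proof.* The matrix in (3) has trace zero, so every transfer matrix has determinant $1$. Its singular values are therefore $e^{\pm d/2}$, and the sum of the squares of its entries is $2\cosh d$.

For $v\in\mathbb R^2$, the vectors $v$ and $Jv$ are orthogonal and have the same length. Hence

$$|M(Q)v|^2+|M(-Q)v|^2=|M(Q)v|^2+|M(Q)Jv|^2=2\cosh d(Q)\,|v|^2 .$$

Sum this over the two columns $v$ of $M(P)$ and divide by $2$. ∎

### 2.2. One block

Write

$$[p]_I=\iint_{I\times I}\frac{|p(y)-p(x)|}{|y-x|^{3/2}}\,dx\,dy$$

for the seminorm of $W^{1/2,1}(I)$.

**Lemma 5.** *Let $I$ be a compact interval of length $\ell$, let $0<\varepsilon\le1$, and let $k\ge2$ be even. There is a smooth piece $P$ on $I$, vanishing near the endpoints, such that:*

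**(i)** *every initial segment $R$ of $P$, including $P$ itself, satisfies $d(R)\le5\varepsilon$ for all $\lambda\ge0$;*

**(ii)** *every primitive $p$ of $P$ satisfies $[p]_I\ge k\varepsilon\sqrt\ell/64$.*

*Proof.* Put $\delta=2^{-k/2}\varepsilon$. On an interval of length $2^{-k}\ell$, let $P_0$ be a smooth nonnegative bump with integral $\delta$ that vanishes near the endpoints, and let $Q_0=0$. Define

$$P_{j+1}=(P_j,Q_j),\qquad Q_{j+1}=(P_j,-Q_j),$$

and take $P=P_k$.

**(i)** Let $m_j=\frac12\big(\cosh d(P_j)+\cosh d(Q_j)\big)$. By (4), $m_0\le\cosh\delta\le e^{\delta^2/2}$. By Lemma 4,

$$m_{j+1}=\cosh d(P_j)\,\cosh d(Q_j)\le m_j^2 .$$

For $j\le k$ we have $2^j\delta^2\le1$, and so

$$1+\tfrac14d(P_j)^2\le m_j\le e^{2^j\delta^2/2}\le1+2^j\delta^2 .$$

Thus $d(P_j)\le2\cdot2^{j/2}\delta$.

We now show by induction that all initial segments of $P_j$ and $Q_j$ satisfy $d\le5\cdot2^{j/2}\delta$. For $j=0$ this follows from (4). An initial segment of $P_{j+1}$ or $Q_{j+1}$ is either an initial segment of $P_j$, or $P_j$ followed by an initial segment of $\pm Q_j$. In both cases (4) gives

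$$d\le(2+5)\,2^{j/2}\delta\le5\cdot2^{(j+1)/2}\delta .$$

The case $j=k$ is (i).

**(ii)** Two steps of the recursion give

$$P_{j+2}=(P_j,Q_j,P_j,-Q_j),\qquad Q_{j+2}=(P_j,Q_j,-P_j,Q_j). \tag{5}$$

Hence $\int P_j=2^{j/2}\delta$ and $\int Q_j=0$ for even $j$.

Fix an even $j$ with $0\le j\le k-2$, and put $r=2^{j-k}\ell$. Let $K$ be one of the $\ell/(4r)$ dyadic subintervals of $I$ of length $4r$, with left half $K_-$ and right half $K_+$. On $K$, the function $P$ is a copy of $\pm P_{j+2}$ or $\pm Q_{j+2}$. Let $L$ be the first quarter of $K$ in the first case, and the second quarter in the second case.

By (5), $P(x+2r)=P(x)$ on $L$. So $p(x+2r)-p(x)$ is constant on $L$, with absolute value

$$\Big|\int P_j\pm\int Q_j\Big|=2^{j/2}\delta=\varepsilon\sqrt{r/\ell}.$$

Since $L\times(L+2r)\subset K_-\times K_+$, it follows that

$$\iint_{K_-\times K_+}\frac{|p(y)-p(x)|}{|y-x|^{3/2}}
\ge\frac1{(4r)^{3/2}}\left|\iint_{L\times(L+2r)}\big(p(y)-p(x)\big)\right|
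=\frac{\varepsilon r}{8\sqrt\ell}.$$

The squares $K_-\times K_+$ of distinct dyadic intervals have disjoint interiors. Each of the $k/2$ values of $j$ therefore contributes at least $\varepsilon\sqrt\ell/32$ to $[p]_I$. ∎

### 2.3. Assembling the blocks

For $n\ge1$, let $q$ on $I_n=[2^{-n},2^{1-n}]$ be the piece from Lemma 5 with

$$\varepsilon_n=2^{-n}/20,\qquad k_n=4^n .$$

Put $q=0$ on $[1,\infty)$. Then $q\in C^\infty((0,\infty))$. By (4) and Lemma 5(i),

$$d\big(q|_{[2^{-N},x]}\big)\le\sum_{n\ge1}5\varepsilon_n=\frac14
\qquad(N\ge1,\ x>2^{-N},\ \lambda\ge0). \tag{6}$$

When $\lambda=0$, system (3) is diagonal and $d(R)=|\int R|$ for every piece $R$. In particular $|\int_{I_n}q|\le5\varepsilon_n$, so the limit

$$p(x)=\lim_{N\to\infty}\int_{2^{-N}}^xq$$

exists. It satisfies $p'=q$, and $|p|\le1/4$ by (6). Define $c$ by

$$t(x)=\int_0^xe^{-p},\qquad c(t(x))=e^{p(x)} .$$

The map $x\mapsto t(x)$ is a smooth bi-Lipschitz diffeomorphism of $(0,\infty)$. So $c$ is smooth, with values in $[e^{-1/4},e^{1/4}]\subset[1/2,3/2]$. Moreover $dx=c\,dt$ and $q=\frac d{dx}\log c$, as required in Section 2.1.

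**Proof of (a).** Lemma 5(ii) gives $[p]_{I_n}\ge2^{n/2}/1280\to\infty$. Hence $[p]_{(0,X)}=\infty$ for every $X>0$. Both $x\mapsto t(x)$ and the exponential on $[-1/4,1/4]$ are bi-Lipschitz, so $[c]_{(0,T)}=\infty$ for every $T>0$. Finally, $W^{s,1}((0,T))\subset W^{1/2,1}((0,T))$ for $s\ge1/2$.

**Proof of (b).** We have $e^{-1/4}E\le|V|^2\le e^{1/4}E$. So (6) gives

$$E(t(x))\le e^{3/4}E(t(2^{-N})).$$

Since $c$ is bounded, solutions of (2) are $C^1$ up to $t=0$. Letting $N\to\infty$, we obtain $E(t)\le3E(0)$.

The passage to (1) is standard. Represent $A$ as multiplication by $\lambda(\xi)^2$ on an $L^2$ space, and solve (2) for each $\xi$. The bounds $E(t)\le3E(0)$ and $|u(t)|\le|u(0)|+t\sqrt{3E(0)}$ are uniform in $\xi$. With dominated convergence, they give a solution in the required class that depends continuously on the data. For uniqueness, apply the spectral projections $\mathbf 1_{[0,n]}(A)$, on whose ranges (1) is an ordinary differential equation with bounded coefficients. ∎

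This completes the proof of Theorem 1.

**Remark.** The singularity can be moved to any $t_0>0$: use the speed $1$ for $t\le t_0$ and $c(t-t_0)$ afterwards. So well-posedness does not imply $W^{1/2,1}_{\rm loc}$ regularity even in the open half-line.

## 3. Optimality: proof of Theorem 2

We pass from real to imaginary frequencies. The argument is in the spirit of the Szegő-type theorem of Bessonov and Denisov [1], but does not use it. We need only the following form of the Phragmén–Lindelöf theorem [2, Theorem 6.2.4]: *an entire function of exponential type at most $\tau$ that is bounded by $B$ on $\mathbb R$ is bounded by $Be^{\tau|\operatorname{Im}z|}$ on $\mathbb C$.*

For $z\in\mathbb C$, let $U(z)$ be the transfer matrix over $[0,T]$ of

$$y'=zw,\qquad w'=-zc^2y . \tag{7}$$

It is entire in $z$. For $z=\lambda>0$, system (7) is (2) with $(y,w)=(\lambda u,u')$.

**Real frequencies.** Apply the hypothesis to a diagonal operator whose eigenvalues are the squares of all rational $\lambda\ge1$. This bounds $\|U(\lambda)\|$ uniformly for those $\lambda$. By continuity and the symmetry $(z,w)\mapsto(-z,-w)$, there is $B$ with $\|U\|\le B$ on $\mathbb R$.

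**Exponential type.** Let $b:[0,T]\to[\nu_1,\nu_2]$ be smooth. Then $Y=(b^{1/2}y,b^{-1/2}w)$ satisfies

$$|Y'|\le\Big(\frac{|b'|}{2b}+|z|\max\{b,c^2/b\}\Big)|Y| .$$

So $U$ has type at most $\int_0^T\max\{b,c^2/b\}$. Letting $b\to c$ in $L^1$ shows that the type is at most $\tau=\int_0^Tc$. Applying Phragmén–Lindelöf to $\langle U(z)\xi,\eta\rangle$ for unit vectors $\xi,\eta$, we get

$$\|U(i\mu)\|\le Be^{\mu\tau}\qquad(\mu>0). \tag{8}$$

**An approximation of $c$.** Solve $y''=\mu^2c^2y$ with $y(0)=1$ and $y'(0)=\mu\nu_1$. Both $y$ and $y'$ stay positive. The function $r=y'/(\mu y)$ satisfies

$$r'=\mu(c^2-r^2),\qquad r(0)=\nu_1,$$

and therefore stays in $[\nu_1,\nu_2]$. For $G=yy'/\mu$ we have $G(0)=\nu_1$ and

$$(\log G)'=\mu\Big(r+\frac{c^2}r\Big)=2\mu c+\mu\frac{(c-r)^2}{r}. \tag{9}$$

The pair $(y,w)=(y,y'/(i\mu))$ solves (7) with $z=i\mu$, and $G=|y||w|$. So (8) gives $G(T)\le Ce^{2\mu\tau}$, with $C$ independent of $\mu$. When we integrate (9), the terms $2\mu\tau$ cancel, and we obtain

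$$\|c-r\|_{L^2}\le C\mu^{-1/2},\qquad
\|r'\|_{L^2}\le2\nu_2\mu\|c-r\|_{L^2}\le C\mu^{1/2}.$$

With $\mu=1/h$, this yields

$$\|c(\cdot+h)-c\|_{L^2(0,T-h)}\le2\|c-r\|_{L^2}+h\|r'\|_{L^2}\le Ch^{1/2}.$$

By Cauchy–Schwarz, the $W^{s,1}$ seminorm of $c$ is at most $C\int_0^Th^{-1/2-s}\,dh$. This is finite for $s<1/2$. ∎

## 4. The variational bound: proof of Theorem 3

We use the energies of [6], which build on work of Manfrin [8]. Two devices shorten the argument. A quadratic first integral, familiar from Gelfand–Dickey theory [5], produces the coefficients algebraically. A count of bad intervals then replaces the constrained variational problems.

In this section, constants depend only on $k,\nu_1,\nu_2$, and $u$ is a nonzero solution of (2). For an interval $I\subset[0,T]$, put

$$F(I)=\lambda^{1-k}\int_I|\gamma^{(k)}|+\lambda\int_I|\gamma-1/c| .$$

### 4.1. The energies

Treat $\gamma,\gamma',\dots$ as formal variables, and give $\gamma^{(j)}$ weight $j$. Define formal series $f=\sum_{i\ge0}f_i\lambda^{-2i}$ and $S=\gamma f$ by $f_0=1$ and

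$$f^2=1+\frac{S'^2-2SS''}{4\lambda^2}. \tag{10}$$

Comparing coefficients expresses $2f_i$ polynomially in $\gamma$, the earlier coefficients and their derivatives. By induction, $f_i$ is a polynomial in $\gamma,\gamma',\dots$ that is homogeneous of weight $2i$.

Differentiating (10) and cancelling $f$ gives $f'=-\gamma S'''/(4\lambda^2)$. So the truncations $S_m=\gamma\sum_{i<m}f_i\lambda^{-2i}$, with $S_0=0$, satisfy

$$(S_m/\gamma)'=-\frac{\gamma S_{m-1}'''}{4\lambda^2}\qquad(m\ge1). \tag{11}$$

Let $\mathcal E_1=\gamma u'^2+\lambda^2u^2/\gamma$. For $k\ge2$, put $m=\lfloor k/2\rfloor$, $n=\lfloor(k-1)/2\rfloor$ and

$$\mathcal E_k=S_m\big(u'^2+\lambda^2\gamma^{-2}u^2\big)-S_m'uu'+\tfrac12S_n''u^2 .$$

With $I=[0,T]$, the next lemma gives [6, Theorem 4.1].

**Lemma 6.** *There is $\varepsilon_0\in(0,1]$ with the following property. Suppose that on $I$*

$$\frac1{2\nu_2}\le\gamma\le\frac2{\nu_1},\qquad|\gamma^{(j)}|\le\varepsilon_0\lambda^j\quad(1\le j<k). \tag{12}$$

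*Then $C^{-1}E\le\mathcal E_k\le CE$ on $I$, and*

$$\int_I\frac{|\mathcal E_k'|}{\mathcal E_k}\le C\big((\lambda|I|)^{1-k}+F(I)\big).$$

*Proof.* Regard $\mathcal E_k-\mathcal E_1$ as a quadratic form in $(\lambda u,u')$. Up to bounded factors, each term in its coefficients is $\lambda^{-w}$ times a monomial of weight $w$, with $1\le w<k$. By (12) these terms are $O(\varepsilon_0)$. This gives the equivalence for small $\varepsilon_0$. For $k\ge2$ we get in the same way $|S_m|\le C$ and $|S_m'|\le C\lambda$.

Put $\Delta=\lambda^2(c^2-\gamma^{-2})$. Differentiation, using (2) and (11), gives

$$\mathcal E_1'=\gamma'(u'^2-\lambda^2\gamma^{-2}u^2)-2\Delta\gamma uu',$$

and, for $k\ge2$,

$$\mathcal E_k'=(S_n-S_m)''uu'+\tfrac12(S_n-S_{m-1})'''u^2+\Delta\,(S_m'u^2-2S_muu').$$

In the last formula, the first term vanishes for odd $k$ and the second for even $k$. Since $S_m-S_{m-1}=\lambda^{2-2m}\gamma f_{m-1}$, we obtain in every case

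$$|\mathcal E_k'|\le C\big(\lambda^{1-k}|Z|+\lambda|\gamma-1/c|\big)E,$$

where $Z$ is a fixed homogeneous polynomial of weight $k$.

Young's inequality gives $|Z|\le C\sum_{j=1}^k|\gamma^{(j)}|^{k/j}$. As in [6], we finish with the Gagliardo–Nirenberg inequality [9], which on a unit interval reads

$$\|\gamma^{(j)}\|_{L^{k/j}}\le C\|\gamma^{(k)}\|_{L^1}^{j/k}\|\gamma\|_{L^\infty}^{1-j/k}+C\|\gamma\|_{L^\infty}.$$

After scaling, it gives $\int_I|Z|\le C\big(|I|^{1-k}+\int_I|\gamma^{(k)}|\big)$. ∎

### 4.2. Removing the constraints

Rescale time so that $\lambda=1$. This changes neither $F$ nor ratios of energies. We claim that there are $\rho\ge1$ and $\eta>0$, depending only on $k,\nu_1,\nu_2$, such that

$$|I|=\rho\ \text{ and }\ F(I)\le\eta\quad\Longrightarrow\quad(12)\text{ holds on }I. \tag{13}$$

By scaling and equivalence of norms, we can choose $\rho$ so that every polynomial $\pi$ of degree less than $k$ with values in $[1/\nu_2,1/\nu_1]$ on $[0,\rho]$ satisfies $|\pi^{(j)}|\le\varepsilon_0/2$ there, for all $j\ge1$.

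Suppose no $\eta$ works. Then there are pairs $(\gamma_i,c_i)$ on $[0,\rho]$ that violate (12) and have $F\to0$. Let $\pi_i$ be the Taylor polynomial of $\gamma_i$ at $0$ of order $k-1$. Then $\gamma_i-\pi_i\to0$ in $C^{k-1}$, and $\pi_i-1/c_i\to0$ in $L^1$.

The $\pi_i$ are therefore bounded in a finite-dimensional space. Along a subsequence, $\gamma_i$ converges in $C^{k-1}$ to a polynomial of degree less than $k$ with values in $[1/\nu_2,1/\nu_1]$. This limit satisfies (12) with strict inequalities, so $\gamma_i$ eventually satisfies (12). The contradiction proves (13).

Now fix $t\le T$ and write $F_T=F([0,T])$. Cut $[0,t]$ into intervals of length $\rho$ and a shorter remainder. Call an interval *bad* if it is the remainder or if $F(I)>\eta$.

There are at most $1+F_T/\eta$ bad intervals. Since $|E'|\le(1+\nu_2^2)E$, each changes $\log E$ by at most $(1+\nu_2^2)\rho$.

The other intervals form at most $1+F_T/\eta$ maximal runs. On each run $I$ we have $|I|\ge1$, and (12) holds by (13). By Lemma 6, the run changes $\log E$ by at most $C(1+F(I))$.

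Adding these contributions gives $\log(E(t)/E(0))\le C(1+F_T)$. ∎

## References

1. R. V. Bessonov and S. A. Denisov, *A spectral Szegő theorem on the real line*, Adv. Math. 359 (2020); arXiv:1711.05671.
2. R. P. Boas, *Entire Functions*, Academic Press, 1954.
3. F. Colombini, E. De Giorgi and S. Spagnolo, *Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 6 (1979), 511–559.
4. M. Dulea, M. Johansson and R. Riklund, *Localization of electrons and electromagnetic waves in a deterministic aperiodic system*, Phys. Rev. B 45 (1992), 105–114.
5. I. M. Gelfand and L. A. Dickey, *Asymptotic behaviour of the resolvent of Sturm–Liouville equations and the algebra of the Korteweg–de Vries equations*, Russian Math. Surveys 30:5 (1975), 77–113.
6. M. Ghisi and M. Gobbino, *Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers*, arXiv:2608.24286 (2026).
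7. M. J. E. Golay, *Static multislit spectrometry and its application to the panoramic display of infrared spectra*, J. Opt. Soc. Amer. 41 (1951), 468–472.
8. R. Manfrin, *Quadratic forms for the Liouville equation $w_{tt}+\lambda^2a(t)w=0$ with applications to Kirchhoff equation*, Port. Math. 65 (2008).
9. L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115–162.
10. W. Rudin, *Some theorems on Fourier coefficients*, Proc. Amer. Math. Soc. 10 (1959), 855–859; H. S. Shapiro, *Extremal problems for polynomials and power series*, M.S. thesis, MIT, 1951.
11. S. Tarama, *Energy estimate for wave equations with coefficients in some Besov type class*, Electron. J. Differential Equations 2007, No. 85.
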